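\documentclass{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OT}{\Omega\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Del}{Del}
\DeclareMathOperator{\st}{st}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\setminus}{\smallsetminus}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}

\newtheorem{thm}{Theorem}
\numberwithin{thm}{section}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\begin{document}
\title[A Delaunay model for strata]{A Delaunay model for every stratum of\\ translation surfaces}
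\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that Delaunay decompositions compute the homotopy type of every stratum of translation surfaces.
Directing the Delaunay edges upward defines a map to a poset of embedded graphs, which is specified by purely graph-theoretic conditions.
We prove that this map is an equivariant homotopy equivalence, and we extend the result to orbit closures and isoperiodic leaves.
We also prove that an iso-Delaunay region is convex in angle coordinates only if it has a triangle matching.
Every nonhyperelliptic component contains a region that is not convex.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix a closed oriented surface $S$ of genus $g \ge 2$, a subset $Z = \{z_1, \dots, z_n\}$, and a partition $\kappa = (k_1, \dots, k_n)$ of $2g-2$ into positive parts.
We write $\OT$ for the \emph{Teichm\"uller stratum} of marked translation surfaces with a zero of order $k_i$ at $z_i$.
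Let $\Mod$ be the group of mapping classes of $(S,Z)$ that preserve these orders.
The orbifold $\OT/\Mod$ is the \emph{moduli stratum}.

Much of what is known about the topology of moduli spaces of curves rests on a cell complex indexed by ribbon graphs \cite{Harer, Penner}.
For strata, we know the connected components \cite{KZ}, the monodromy for $g \ge 5$ \cite{CS}, and the homology in low degrees when there are many simple zeros \cite{Tosteson}.
Chen--Huang--Qiu--Yu \cite{CHQY} recently showed that strata need not be aspherical, so the fundamental group does not capture their homotopy type.
Two attempts to find an analogue of the ribbon graph complex precede this paper.
\begin{enumerate}
\item Zykoski \cite{Zykoski} decomposed every stratum into polytopes using Delaunay triangulations for the $L^\infty$-metric.
Deciding which polytopes occur is a linear programming problem, in which the horizontal and vertical periods are coupled.
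\item The Euclidean Delaunay triangulations of Masur--Smillie \cite{MS} divide a stratum into \emph{iso-Delaunay regions}.
Their analogues are convex in Teichm\"uller disks \cite{Bowman, VeechBicuspid} and in spaces of complex-affine structures \cite{Rivin}.
Freedman--Zykoski \cite{FZ} proved convexity in angle coordinates when the triangulation has a \emph{triangle matching}, which covers the hyperelliptic components.
They proposed that convexity in general would give a combinatorially tractable cellulation of all strata.
\end{enumerate}

We show that convexity fails outside the hyperelliptic components, and that Euclidean Delaunay decompositions nevertheless give a combinatorial model for every stratum.
Given a translation surface, erase its horizontal Delaunay edges and direct the others upward.
The result is an \emph{admissible graph} (Definition~\ref{defn:admissible}).
Admissibility consists of a condition at each vertex, a condition on each complementary region, and the requirement that in two auxiliary directed graphs every arrow lies on a directed cycle.
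No periods, angles or inequalities enter the definition.
Let $\cP$ be the set of isotopy classes of admissible graphs, ordered by inclusion, and let $|\cP|$ be its order complex.

\begin{mainthm}[Theorem~\ref{thm:main}]\label{thm:A}
For every $\kappa$, the Delaunay map $\psi \colon \OT \to |\cP|$ of Definition~\ref{defn:psi} is a $\Mod$-equivariant homotopy equivalence.
\end{mainthm}

\begin{maincor}\label{cor:B}
The moduli stratum has the orbifold homotopy type of the homotopy quotient of $|\cP|$ by $\Mod$.
There are finitely many orbits of simplices, and every stabilizer has a finite-index free abelian subgroup generated by Dehn twists.
\end{maincor}

Thus the orbifold fundamental group and the homology of every stratum are those of an explicit finite complex of virtually abelian groups.

The horizontal and vertical periods decouple in this model.
Each admissible graph $G$ determines two convex cones $\cX(G), \cY(G) \subset H^1(S,Z;\R)$ (Definition~\ref{defn:cones}).
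For subsets $A, B \subset H^1(S,Z;\R)$, put
\begin{align*}
\OT(A,B) &= \{\omega \in \OT : [\Re\omega] \in A,\ [\Im\omega] \in B\},\\
\cP(A,B) &= \{G \in \cP : \cX(G) \text{ meets } A,\ \cY(G) \text{ meets } B\}.
\end{align*}

\begin{mainthm}[Theorem~\ref{thm:main}]\label{thm:C}
If $A$ and $B$ are convex, then the Delaunay map $\OT(A,B) \to |\cP(A,B)|$ is a weak homotopy equivalence.
\end{mainthm}

By \cite{EMM}, the preimage in $\OT$ of any $\mathrm{GL}_2^+(\R)$-orbit closure is a union of components of loci $\OT(T,T)$, where $T$ is a linear subspace.
Isoperiodic leaves are the components of $\OT(A,B)$ when $A$ and $B$ are translates of the kernel of $H^1(S,Z;\R) \to H^1(S;\R)$.
Theorem~\ref{thm:C} therefore gives models for all of these spaces.

Our last result is the converse to the main results of \cite{FZ}.

\begin{mainthm}[Theorems~\ref{thm:convex} and~\ref{thm:hyp}]\label{thm:D}
A nonempty iso-Delaunay region is convex in angle coordinates if and only if its triangulation has a triangle matching.
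All iso-Delaunay regions in a stratum component are convex if and only if the component is hyperelliptic.
\end{mainthm}

In particular, the region of the Escher staircase is not convex (Example~\ref{ex:escher}), which answers a question in \cite{FZ}.

\subsection*{Running example: the square L}
Let $\omega$ be the origami with three squares and gluing permutations $h = (12)$, $v = (13)$.
Its Delaunay cells are the squares.
Erasing the horizontal edges leaves three loops $e_1, e_2, e_3$, where $e_j$ is the left side of square $j$.
\begin{itemize}
\item The complementary regions are the two vertical cylinders.
\item The \emph{dual graph} has a $2$-cycle formed by $e_1$ and $e_2$, and a loop $e_3$. The heights of the edges are a circulation on it.
\item The \emph{sector graph} has an arrow for each $e_j$ and an arrow for each of the six horizontal directions at the zero. The weights $1$ and $\frac12$, respectively, are a circulation on it.
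\end{itemize}
The last weights are the horizontal distances between neighboring centers of squares, and from the centers to the corners.

\subsection*{Outline}
The holonomy equations that cut out an iso-Delaunay region are transcendental in the angles.
Our key observation is that the heights of the Delaunay edges and the horizontal positions of the circumcenters satisfy two \emph{independent} systems of Kirchhoff laws.
Conversely, any pair of positive solutions assembles into a translation surface tiled by rectangles.
This surface need not have the Delaunay decomposition we started with, but the ambiguity turns out to be contractible.

We recall background in \S\ref{sec:background} and define admissible graphs in \S\ref{sec:graphs}.
In \S\ref{sec:slits} we construct the rectangle tilings and prove two contractibility statements, which we combine in \S\ref{sec:proof}.
Theorem~\ref{thm:D} is proved in \S\ref{sec:convex}, independently of the rest.

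Several ingredients are classical.
The tilings are a form of Veech's zippered rectangles \cite{VeechGauss}, with a slit at every horizontal direction of every zero.
The two cycle conditions are oriented versions of recurrence and transverse recurrence for train tracks \cite{PH}, and they extend the realizability condition for separatrix diagrams in \cite{KZ}.
The passage from Kirchhoff's laws to rectangles goes back to \cite{BSST}.
The one substantial result on strata that we use for Theorem~\ref{thm:A} is the convexity theorem of Minsky--Weiss \cite{MW}.

\section{Horizontal foliations}\label{sec:background}
In this section we fix notation and state the three results that we quote in the proof of Theorem~\ref{thm:A}.

Write $H = H^1(S,Z;\R)$.
For $\omega \in \OT$, put $x(\omega) = [\Re\omega]$ and $y(\omega) = [\Im\omega]$.
The period map $(x,y) \colon \OT \to H \times H$ is a local homeomorphism.
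We call a local primitive of $\Im\omega$ the \emph{height}.
At $z_i$ there are $2k_i+2$ horizontal directions, called \emph{prongs}.
They divide a neighborhood of $z_i$ into \emph{sectors}, which are alternately \emph{upper} and \emph{lower}.

An \emph{arc} has its endpoints in $Z$ and its interior embedded in $S \setminus Z$.
All isotopies fix $Z$.
An oriented arc is \emph{rising} if the height strictly increases along it.
Finitely many disjoint rising arcs can be made polygonal by a small isotopy through such families.

\begin{lem}\label{lem:sector}
Isotopic rising arcs start in the same sector and end in the same sector.
\end{lem}

\begin{proof}
Make the arcs polygonal, and lift them to the universal cover of $S \setminus Z$ so that they have the same ideal endpoints.
Normalize the height to vanish at the initial point.
If the lifts start in different sectors, then up to their first meeting they bound a disk whose initial corner contains a lower sector.
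The height is a harmonic function that is nonnegative on the boundary of this disk and negative somewhere inside.
This contradicts the minimum principle.
The terminal points are treated in the same way.
\end{proof}

\begin{defn}
Let $\cH(\omega)$ be the set of $\eta \in \OT$ such that $y(\eta) = y(\omega)$ and the oriented horizontal foliations of $\eta$ and $\omega$ are isotopic.
\end{defn}

\begin{thm}[{\cite[Theorem 1.2]{MW}}]\label{thm:MW}
The map $x$ is a homeomorphism from $\cH(\omega)$ onto an open convex subset of $H$.
\end{thm}

An isotopy between the two foliations matches the sectors of $\eta \in \cH(\omega)$ with those of $\omega$.
Every sector contains the end of a saddle connection, so by Lemma~\ref{lem:sector} this matching does not depend on the isotopy.
We use it to identify the prongs, and the horizontal saddle connections, of all surfaces in $\cH(\omega)$.

\begin{lem}[Weiss]\label{lem:weiss}
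Let $O \subset V \times W$ be open.
If all fibers of the projection $O \to V$ are weakly contractible, then this projection is a weak homotopy equivalence.
\end{lem}

\begin{proof}
A homotopy of a disk in $V$ with an initial lift can be lifted for a short time by keeping the $W$-coordinate fixed.
So the projection is a Serre microfibration.
A Serre microfibration with weakly contractible fibers is a Serre fibration \cite[Lemma 2.2]{Weiss}.
\end{proof}

\begin{lem}[{McCord \cite[Theorems 2 and 6]{McCord}}]\label{lem:mccord}
Let $f$ be a map from a space $V$ to a poset $Q$.
If $\{v : f(v) \ge q\}$ is open and contractible for every $q \in Q$, then $V$ is weakly homotopy equivalent to $|Q|$.
\end{lem}

\section{Admissible graphs}\label{sec:graphs}
In \S\ref{subsec:defs} we define the poset $\cP$ and the two cones attached to each of its elements.
In \S\ref{subsec:rising} we relate admissible graphs to horizontal foliations.

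\subsection{Basic definitions}\label{subsec:defs}
\begin{defn}
A \emph{graph} $G$ is a finite set of oriented arcs with disjoint interiors, no two of them isotopic as unoriented arcs, considered up to isotopy.
Its \emph{regions} are the components of its complement.
A \emph{corner} is the angle between two consecutive edge ends at a point of $Z$.

A \emph{prong} of $G$ is a corner between an incoming and an outgoing end.
It is a \emph{left prong} if it lies to the left of both edges, and a \emph{right prong} otherwise.
An \emph{upper} (resp.\ \emph{lower}) \emph{sector} of $G$ is a maximal run of consecutive outgoing (resp.\ incoming) ends.
\end{defn}

\begin{defn}
The \emph{dual graph} $\Gamma(G)$ has the regions as vertices.
Each edge of $G$ gives an arrow from the region on its left to the region on its right.

The \emph{sector graph} $\Lambda(G)$ has the sectors as vertices.
Each edge of $G$ gives an arrow from the upper sector where it starts to the lower sector where it ends.
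Each prong gives an arrow from the adjacent lower sector to the adjacent upper sector.
\end{defn}

A directed graph is \emph{totally cyclic} if each arrow lies on a directed cycle.
Equivalently, it carries a \emph{positive circulation}: a positive weight on each arrow such that inflow equals outflow at every vertex.

\begin{defn}\label{defn:admissible}
A graph $G$ is \emph{admissible} if the following hold.
\begin{enumerate}
\item[(G1)] There are exactly $2k_i+2$ prongs at $z_i$.
\item[(G2)] Each region is either a disk bounded by two directed paths with a common start and a common end, or an annulus bounded by two directed cycles running in the same direction.
\item[(G3)] The dual graph $\Gamma(G)$ is totally cyclic.
\item[(G4)] The sector graph $\Lambda(G)$ is totally cyclic.
\end{enumerate}
We write $\cP$ for the set of admissible graphs, ordered by inclusion.
\end{defn}

If $G \subset G'$ are admissible, then (G1) implies that their sectors and prongs correspond bijectively.

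\begin{defn}\label{defn:cones}
Let $G$ satisfy (G1) and (G2).
Its \emph{height cone} is
\[ \cY(G) = \{y \in H : y(e) > 0 \text{ for all } e \in G\}. \]
An \emph{offset function} is a real function $o$ on the corners of $G$ such that
\begin{enumerate}
\item for each edge $e$, the value to the left of $e$ exceeds the value to its right by the same amount $w(e) > 0$ at both ends of $e$, and
\item $o$ is positive on left prongs and negative on right prongs.
\end{enumerate}
If $\delta$ is an edge or an arc in a region, running from a corner $u$ to a corner $u'$ of that region, put
\[ x_o(\delta) = o(u') - o(u). \]
By (1), the two sides of an edge give the same value, so this defines a class $x_o \in H$.
The \emph{width cone} $\cX(G)$ is the set of all such classes.
\end{defn}

\begin{lem}\label{lem:cones}
Let $G$ satisfy \emph{(G1)} and \emph{(G2)}.
Then \emph{(G3)} holds if and only if $\cY(G)$ is nonempty, and \emph{(G4)} holds if and only if $G$ has an offset function.
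\end{lem}

\begin{proof}
A function on the edges extends to a class in $H$ exactly when it sums to zero around the oriented boundary of each region.
This is the circulation condition on $\Gamma(G)$.

Each sector lies between a left prong $p$ and a right prong $p'$.
An offset function is determined by the numbers $w(e)$ and $t_p = |o(p)|$.
These are arbitrary positive numbers subject to $\sum_e w(e) = t_p + t_{p'}$ in each sector, which is the circulation condition on $\Lambda(G)$.
\end{proof}

\subsection{Graphs that rise on a surface}\label{subsec:rising}
\begin{defn}
A graph $G \in \cP$ \emph{rises on} $\omega$ if its edges can be drawn as disjoint rising arcs.
Let $U_G \subset \OT$ be the set of such $\omega$.
\end{defn}

Polygonal rising arcs persist under small deformations, so $U_G$ is open.
If $G \subset G'$, then $U_{G'} \subset U_G$.
If $G$ rises on $\omega$, then by (G1) each sector of $\omega$ contains exactly one sector of $G$.
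By Lemma~\ref{lem:sector} this correspondence does not depend on the drawing.

\begin{lem}\label{lem:foliation}
If $\omega \in U_G$, then $\cH(\omega) = \{\eta \in U_G : y(\eta) = y(\omega)\}$.
\end{lem}

\begin{proof}
Whether $G$ rises depends only on the oriented foliation, which gives one inclusion.

For the other, draw $G$ by rising arcs on $\omega$, and consider the height on the universal cover of a closed region.
It is a proper function without interior critical points.
Each value other than the extreme values of a disk is taken at exactly two boundary points, one on each side.
No corner contains a whole sector, so exactly one leaf enters the region at each of these points.
There are no closed level curves, by the maximum principle.
Hence each such level set is a single arc from one side to the other.

The foliation is therefore obtained by joining points of equal height on the two sides of each region.
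These heights are determined by $y(\omega)$, so the isotopy class of the foliation depends only on $G$ and $y(\omega)$.
\end{proof}

\section{Slits and rectangles}\label{sec:slits}
In \S\ref{subsec:rectangles} we show that an admissible graph with heights and offsets describes a translation surface with horizontal slits.
In \S\ref{subsec:contractible} we deduce that $U_G$ is contractible, and that the graphs rising on a fixed surface form a contractible poset.

\subsection{Rectangle tilings}\label{subsec:rectangles}
\begin{defn}
A \emph{slit system} $t$ on $\omega$ assigns a number $t_p > 0$ to each prong $p$, such that $t_p + t_{p'} \le \ell$ whenever $p$ and $p'$ are the two ends of a horizontal saddle connection of length $\ell$.
The \emph{slit} at $p$ is the closed segment of length $t_p$ along $p$, and its far endpoint is its \emph{tip}.
The system is \emph{complete} if the vertical line through almost every point meets a slit.
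\end{defn}

\begin{lem}\label{lem:rectangles}
\leavevmode
\begin{enumerate}
\item A complete slit system $t$ on $\omega$ determines an admissible graph $G(\omega,t)$ that rises on $\omega$, and an offset function $o$ on it with $x_o = x(\omega)$ and $|o(p)| = t_p$ for every prong $p$.
\item For every $G \in \cP$, every $y \in \cY(G)$ and every offset function $o$, the pair $(G,o)$ arises in this way from a surface $\omega$ with $y(\omega) = y$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For a sector $s$, let $J_s$ be the union of the two slits bounding $s$, seen from inside $s$.
This is an interval with a zero in its interior and a tip at each end.
From the interior points of $J_s$, for $s$ upper, flow upward until a slit is met.
Finitely many trajectories first meet a slit at a tip.
By the usual recurrence argument, all the others arrive at interior points of intervals $J_{s'}$ with $s'$ lower, and they sweep out finitely many open rectangles.
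By completeness, the closed rectangles cover the surface.

The vertical sides of the rectangles join up, passing through the tips, into vertical segments and closed vertical curves.
We call these \emph{ties}.
Every tie contains a tip, and a tie that is a segment has each end in the interior of some $J_s$.

For a rectangle from $J_s$ to $J_{s'}$, draw a rising arc that leaves the zero of $J_s$, runs just above $J_s$ to the rectangle, crosses it, and runs just below $J_{s'}$ to its zero.
These arcs can be drawn disjointly, and they form $G = G(\omega,t)$.
Every sector contains one of their ends, so (G1) holds.
There is one region for each tie, and its two boundary paths list the rectangles on the two sides of the tie.
The region is a disk if the tie is a segment and an annulus if the tie is closed, so (G2) holds.
The prongs in a region correspond to the tips on its tie.
Hence no region is a bigon, and no two edges are isotopic.

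Define the offset of a corner to be the horizontal displacement, along the relevant $J_s$, from the tie of its region to its zero.
This is an offset function, with $w(e)$ equal to the width of the rectangle of $e$.
It satisfies $|o(p)| = t_p$ and $x_o = x(\omega)$.
Since also $y(\omega) \in \cY(G)$, the graph is admissible by Lemma~\ref{lem:cones}.

(2) Take a rectangle of width $w(e)$ and height $y(e)$ for each edge $e$.
The two boundary paths of a region have the same total height.
Stack the rectangles along each path, and glue the two stacks to each other along a vertical segment or circle.
For an annulus, choose an arc $\delta$ across it and use the twist that gives $\delta$ vertical displacement $y(\delta)$.

In each sector, the free horizontal sides now form an interval of length $t_p + t_{p'}$, where $p$ and $p'$ are the adjacent prongs and $t_p = |o(p)|$.
Mark the point that divides it into these two lengths.
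For each prong $p$, glue its two subintervals of length $t_p$ by a translation.
The marked points belonging to $z_i$ become one point of angle $(2k_i+2)\pi$, and all other points have angle $2\pi$.

Drawing one arc through each rectangle as in (1) reproduces $G$ and its regions.
Together with the arcs $\delta$, this gives a marking for which $y(\omega) = y$.
The glued subintervals form a complete slit system.
Every region contains a prong, so every glued vertical segment or circle contains a tip.
The rectangles of this slit system are therefore the given ones.
\end{proof}

\subsection{Two contractibility statements}\label{subsec:contractible}
Fix convex sets $A, B \subset H$.

\begin{prop}\label{prop:U}
If $G \in \cP(A,B)$, then $U_G \cap \OT(A,B)$ is weakly contractible.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:foliation} and Theorem~\ref{thm:MW}, the period map is injective on $U_G$, and the fibers of $y$ on $U_G$ are convex.
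So the period map identifies $U_G \cap \OT(A,B)$ with an open subset of $A \times (\cY(G) \cap B)$ that has convex fibers over the second factor.
These fibers are nonempty by Lemma~\ref{lem:rectangles}(2), because $\cX(G)$ meets $A$.
The set $\cY(G) \cap B$ is nonempty and convex, so Lemma~\ref{lem:weiss} applies.
\end{proof}

\begin{lem}\label{lem:long}
Let $K \subset \cH(\omega)$ be compact.
There is an $L$ such that a slit system on a surface in $K$ is complete whenever its slits cover all horizontal saddle connections and its remaining slits have length at least $L$.
\end{lem}

\begin{proof}
It suffices to treat a neighborhood of one surface $\eta_0$.
Fix a geodesic triangulation of $\eta_0$.
For $\eta \in \cH(\omega)$ close to $\eta_0$, the map $\eta \to \eta_0$ that is affine on triangles preserves heights and is $2$-bi-Lipschitz.
It sends upward vertical rays to \emph{steep} paths, meaning paths whose direction stays within $\pi/4$ of the upward vertical.

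Cutting $\eta_0$ along its horizontal saddle connections leaves cylinders, and components in which an infinite separatrix is dense.
A steep path that enters a cylinder reaches its top boundary.
A steep path that enters a component of the second kind crosses the dense separatrix.
So each point of $\eta_0$ has a neighborhood from which every infinite steep path meets either a horizontal saddle connection or a fixed bounded piece of the separatrices.
Finitely many of these neighborhoods cover $\eta_0$.
\end{proof}

\begin{prop}\label{prop:fiber}
For $\omega \in \OT(A,B)$, the poset
\[ \cP_\omega = \{G \in \cP(A,B) : G \text{ rises on } \omega\} \]
has contractible order complex.
\end{prop}

\begin{proof}
Let $\Pi$ be the set of prongs of $\omega$.
Let $\cS$ be the space of pairs $(\eta,t)$, where $\eta \in \cH(\omega)$, $x(\eta) \in A$, and $t$ is a complete slit system on $\eta$.
By Theorem~\ref{thm:MW}, the coordinates $(x(\eta),t)$ embed $\cS$ in $H \times \R^\Pi$.
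The length of each horizontal saddle connection is a linear function of these coordinates.

\smallskip
\noindent\emph{Step 1: $\cS$ is weakly contractible.}
It is nonempty by Lemma~\ref{lem:long}.
Consider a compact family in $\cS$.
The convex hull $K$ of its surfaces is a compact subset of $\cH(\omega)$ on which $x \in A$.
Choose $L$ as in Lemma~\ref{lem:long}, and larger than all slit lengths in the family.

Lengthening slits preserves completeness.
Lengthen the two slits on each horizontal saddle connection at equal rates until they touch, and lengthen all other slits to $L$.
This moves the family into the set of pairs $(\eta,t)$ with $\eta \in K$ whose slits cover the horizontal saddle connections and otherwise have length $L$.
That set is convex and lies in $\cS$, so the family is null-homotopic.

\smallskip
\noindent\emph{Step 2: $\cS$ is weakly equivalent to $|\cP_\omega|$.}
By Lemmas~\ref{lem:foliation} and~\ref{lem:rectangles}(1), the rule $(\eta,t) \mapsto G(\eta,t)$ maps $\cS$ to $\cP_\omega$.
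For $G \in \cP_\omega$, put
\[ \cS_G = \{(\eta,t) \in \cS : G(\eta,t) \supset G\}. \]
A vertical segment that crosses a rectangle, with endpoints away from the zeros and tips, persists under small changes of $(\eta,t)$.
Hence $\cS_G$ is open.

Choose an offset function $o$ on $G$ with $x_o \in A$.
By Lemmas~\ref{lem:rectangles}(2) and~\ref{lem:foliation}, it comes from a point $\xi \in \cS$ with graph $G$.
We claim that $\cS_G$ is star-shaped about $\xi$.
Let $\xi' \in \cS_G$ have graph $G'$ and offset function $o'$.
Each corner of $G'$ lies in a corner of $G$, so we may regard $o$ as a function on the corners of $G'$.
It has $w(e) = 0$ on the edges of $G'$ that are not in $G$, and it defines the same class $x_o$.
For $0 < s \le 1$, the function $(1-s)o + so'$ is then an offset function on $G'$, and its class lies in $A$.
By Lemmas~\ref{lem:rectangles}(2) and~\ref{lem:foliation} again, it comes from a point of $\cS$ with graph $G'$.
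The coordinates of this point are $(1-s)\xi + s\xi'$, which proves the claim.

Lemma~\ref{lem:mccord} now completes Step 2.
Together with Step 1, this proves the proposition.
\end{proof}

\section{Proof of Theorems~\ref{thm:A} and~\ref{thm:C}}\label{sec:proof}
We first show that Delaunay graphs are admissible, and then we combine Propositions~\ref{prop:U} and~\ref{prop:fiber}.

\subsection{Delaunay graphs}
We recall some facts from \cite{MS, BS}.
The Delaunay decomposition of $\omega$ consists of convex polygons inscribed in immersed empty disks.
For an edge $e$, let $\theta(e)$ be the sum of the two angles opposite $e$ in any triangulation that refines this decomposition.
Then $\theta(e) < \pi$ on Delaunay edges, and $\theta(e) = \pi$ on the added diagonals.
If the two cells along an oriented Delaunay edge are developed into the plane, then the vector from the left circumcenter to the right circumcenter is a positive multiple of the right-pointing normal of the edge.

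\begin{defn}
The \emph{Delaunay graph} $\Del(\omega)$ consists of the nonhorizontal Delaunay edges of $\omega$, directed upward.
\end{defn}

\begin{lem}\label{lem:delaunay}
The graph $G = \Del(\omega)$ is admissible, and $x(\omega) \in \cX(G)$ and $y(\omega) \in \cY(G)$.
\end{lem}

\begin{proof}
Every angle of a Delaunay cell is less than $\pi$, so each sector of $\omega$ contains an edge.
This gives (G1).
A region is a stack of cells joined along horizontal edges.
It is a disk or an annulus according as the stack is linear or cyclic, which gives (G2).
It is clear that $y(\omega) \in \cY(G)$.

At a corner of a cell, let $o$ be the horizontal displacement from the circumcenter to the vertex.
The two circumcenters adjacent to a horizontal edge both lie on its perpendicular bisector.
So $o$ is well defined on the corners of $G$.
Across an edge of $G$, the function $o$ drops at both ends by the horizontal displacement from the left circumcenter to the right one.
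This displacement is positive because the edge points upward.

A prong of $\omega$ runs along a horizontal chord of the circumdisk of an adjacent cell, and the circumcenter lies on the vertical line through the midpoint of this chord.
Hence $o$ is positive on left prongs and negative on right prongs.
Thus $o$ is an offset function, and $x_o = x(\omega)$ by construction.
Lemma~\ref{lem:cones} now gives (G3) and (G4).
\end{proof}

For an isotopy class $e$ of oriented arcs, put
\[
c_e(\omega) =
\begin{cases}
(\pi - \theta(e)) \Im \int_e \omega & \text{if } e \in \Del(\omega),\\
0 & \text{otherwise.}
\end{cases}
\]
Near any surface, $\OT$ is covered by finitely many closed sets, on each of which a fixed triangulation refines the Delaunay decomposition.
So the functions $c_e$ are continuous, and locally all but finitely many of them vanish.

\begin{defn}\label{defn:psi}
For $\omega \in \OT(A,B)$ and $G \in \cP(A,B)$, put
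\[ a_G(\omega) = \max\Bigl(0,\ \min_{e \in G} c_e(\omega) - \max_{e \notin G} c_e(\omega)\Bigr). \]
The \emph{Delaunay map} $\psi \colon \OT(A,B) \to |\cP(A,B)|$ sends $\omega$ to the point whose barycentric coordinates are proportional to the $a_G(\omega)$.
\end{defn}

The graphs with $a_G(\omega) > 0$ are superlevel sets of $e \mapsto c_e(\omega)$, so they form a chain of subgraphs of $\Del(\omega)$.
By Lemma~\ref{lem:delaunay}, this chain contains $\Del(\omega)$ itself.
Hence $\psi$ is well defined and continuous.
It commutes with every mapping class that preserves $A$ and $B$.

\subsection{The homotopy equivalence}
\begin{thm}[Theorems~\ref{thm:A} and~\ref{thm:C}]\label{thm:main}
For convex sets $A, B \subset H$, the map $\psi \colon \OT(A,B) \to |\cP(A,B)|$ is a weak homotopy equivalence.
For $A = B = H$, it is a homotopy equivalence $\OT \to |\cP|$.
\end{thm}

\begin{proof}
Let $\st(G)$ be the open star of a vertex $G$ of $|\cP(A,B)|$.
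Consider the open set
\[ O = \bigcup_{G \in \cP(A,B)} \bigl(U_G \cap \OT(A,B)\bigr) \times \st(G) \ \subset\ \OT(A,B) \times |\cP(A,B)|. \]
Its fiber over an interior point of the simplex $G_0 \subset \dots \subset G_j$ is $U_{G_0} \cap \OT(A,B)$.
This is weakly contractible by Proposition~\ref{prop:U}.
Its fiber over $\omega$ is the union of the open stars of the vertices in $\cP_\omega$.
This deformation retracts to the full subcomplex $|\cP_\omega|$, which is contractible by Proposition~\ref{prop:fiber}.
By Lemma~\ref{lem:weiss}, both projections from $O$ are weak homotopy equivalences.

Since $\Del(\omega)$ rises on $\omega$, the map $\omega \mapsto (\omega, \psi(\omega))$ is a section of the first projection.
So it is a weak homotopy equivalence, and hence so is $\psi$.
The last assertion follows from Whitehead's theorem, as $\OT$ is a manifold.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:B}]
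An equivariant map that is a homotopy equivalence induces a homotopy equivalence of homotopy quotients.
An admissible graph has at most $6g-6+3n$ edges, so there are finitely many orbits of graphs and of chains.
The stabilizer of a chain has finite index in the stabilizer of its largest element $G$.
The mapping classes that fix every edge of $G$ also have finite index there.
By (G2), they form the free abelian group generated by the Dehn twists in the annular regions.
\end{proof}

\section{Convex iso-Delaunay regions}\label{sec:convex}
In this section we prove Theorem~\ref{thm:D}.
In \S\ref{subsec:counting} we detect convexity by counting homology classes of edges, and in \S\ref{subsec:cylinder} we find a nonconvex region in each nonhyperelliptic component.

We follow the notation of \cite{FZ}.
For a triangulation $\tau$ of $(S,Z)$, the \emph{iso-Delaunay region} $\Delta_{\mathcal D}(\tau) \subset \mathbb{P}\OT$ consists of the surfaces on which $\tau$ is geodesic and $\theta(e) < \pi$ for every edge.
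The map $\Theta$ recording the angles of the triangles is a homeomorphism onto its image \cite[\S 4.2]{FZ}.
The region is \emph{convex} if this image is convex.

A \emph{half-edge} $h$ is a side of a triangle.
Let $r(h) \in H_1(S,Z;\Z)$ be its class, oriented counterclockwise around the triangle.
A \emph{triangle matching} is a permutation $\iota$ of the half-edges that respects the cyclic order in each triangle and acts as $-1$ on the cycles of the dual graph.
The coefficient of $h$ in such a cycle is its intersection number with $r(h)$, and the intersection pairing is perfect.
So the last condition is equivalent to
\begin{equation}\label{eq:matching}
r(\iota h) = -r(h) \quad \text{for all } h.
\end{equation}

\subsection{Counting edge classes}\label{subsec:counting}
Put $d = 2g+n-1$, and let $m(\tau)$ be the number of classes $r(h)$ up to sign.

\begin{thm}\label{thm:convex}
Suppose that $\Delta_{\mathcal D}(\tau)$ is nonempty.
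Then $m(\tau) \ge 2d-1$, and the following are equivalent.
\begin{enumerate}
\item $\Delta_{\mathcal D}(\tau)$ is convex.
\item $m(\tau) = 2d-1$.
\item $\tau$ has a triangle matching.
\end{enumerate}
\end{thm}

\begin{proof}
Since $\tau$ is geodesic on some surface, any two sides of a triangle have linearly independent classes.
Moreover, proportional edge classes are equal up to sign.
Indeed, $H$ is spanned by the cocycles dual to simple cycles of the dual graph, and these take only the values $0, \pm 1$ on edges.

Order the triangles so that each one after the first shares an edge with an earlier one.
Let $V_j$ be the span of the classes of the sides of the first $j$ triangles, and let $m_j$ be the number of these classes up to sign.
Call the $j$th triangle \emph{expanding} if $V_j \neq V_{j-1}$.
We have $m_1 = 3$ and $\dim V_1 = 2$.
A later expanding triangle raises the dimension by one, and it has two sides outside $V_{j-1}$, so it raises $m_j$ by two.
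Hence $m(\tau) \ge 2d-1$, with equality exactly when only expanding triangles introduce new classes.

\smallskip
\noindent\textbf{(1) $\Rightarrow$ (2).}
Let $\zeta_1, \dots, \zeta_{m(\tau)}$ be the periods of the edge classes.
These are pairwise nonproportional linear forms in period coordinates.
The real forms $d\arg \zeta_i$ are linearly independent on any open set.
Indeed, a real relation among them gives the same relation among the holomorphic forms $d\zeta_i/\zeta_i$, whose poles lie on distinct hyperplanes.

Each angle is a difference of two of the $\arg \zeta_i$, up to a constant.
Since $S$ is connected, the differentials of the angles span a space of dimension $m(\tau)-1$.
So the affine hull of $\Theta(\Delta_{\mathcal D}(\tau))$ has dimension at least $m(\tau)-1$.
But this image is a manifold of dimension $2d-2$.
If it is convex, then its affine hull has the same dimension, and $m(\tau) \le 2d-1$.

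\smallskip
\noindent\textbf{(2) $\Rightarrow$ (3).}
Let $(a_j,b_j,c_j)$ be the classes of the sides of an expanding triangle in cyclic order, where $b_j, c_j \notin V_{j-1}$.
By (2), every class that first appears at a later step lies outside $V_j$.

We claim that every triangle $f$ has sides $\pm(a_j,b_j,c_j)$, up to cyclic permutation, for a unique expanding $j$.
Take $j$ minimal such that $V_j$ contains all three sides of $f$.
If $j = 1$, then they are $a_1, b_1, c_1$ up to sign.
If $j > 1$, then two of them lie outside $V_{j-1}$, so they are $b_j$ and $c_j$ up to sign.
The class $b_j - c_j$ lies in $V_j \setminus V_{j-1}$ and differs from $\pm b_j$ and $\pm c_j$, so it is not an edge class.
Hence the third side is $\pm a_j$.
In both cases the three signs agree, because the sides sum to zero.
The cyclic orders agree because both triangles are positively oriented on a surface in $\Delta_{\mathcal D}(\tau)$.
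This proves the claim.

Let $N_j$ be the number of triangles of type $+(a_j,b_j,c_j)$ minus the number of type $-(a_j,b_j,c_j)$.
The classes $b_j$ and $-b_j$ are carried by equally many half-edges, since the two half-edges of an edge have opposite classes.
They occur only in triangles of type $j$ and of later types.
By descending induction, $N_j = 0$ for all $j$.
Pairing off triangles of opposite types gives a permutation $\iota$ that respects cyclic orders and satisfies \eqref{eq:matching}.

\smallskip
\noindent\textbf{(3) $\Rightarrow$ (1).}
This is \cite[Theorem A]{FZ}.
\end{proof}

\begin{ex}[Escher staircase]\label{ex:escher}
Consider the origami with $h = (12)(34)(56)$ and $v = (23)(45)(16)$.
Its standard triangulation becomes Delaunay after a linear map makes the triangles equilateral.
It has no triangle matching \cite[\S 7.3]{FZ}.
By Theorem~\ref{thm:convex}, its iso-Delaunay region is not convex.
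\end{ex}

\subsection{One-cylinder surfaces}\label{subsec:cylinder}
\begin{thm}\label{thm:hyp}
All iso-Delaunay regions in a component of the moduli stratum are convex if and only if the component is hyperelliptic.
\end{thm}

\begin{proof}
The ``if'' direction is \cite[Corollary B]{FZ}.
Suppose that the component is not hyperelliptic.
By \cite[Lemma 14]{KZ}, it contains a surface consisting of one horizontal cylinder.
Its horizontal saddle connections $\gamma_1, \dots, \gamma_{d-1}$, oriented to the right, each appear once on the bottom and once on the top.
Together with one arc across the cylinder, they form a basis of $H_1(S,Z;\Z)$.
Their lengths, the height and the twist may be changed freely within the component.

Suppose that the cyclic order on the top is the reverse of the order on the bottom.
Then a half-turn of the cylinder is an involution that negates $\omega$.
For rationally independent lengths, the periods are injective on $H_1(S,Z;\Z)$, so the involution acts there as $-1$.
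It is therefore hyperelliptic, and either $n = 1$, or $n = 2$ and it exchanges the zeros.
This means that the component is hyperelliptic, contrary to assumption.
So three of the saddle connections, say $\gamma_1, \gamma_2, \gamma_3$, have the same cyclic order on the top and on the bottom.

Give these three length $1$ and make the others very short.
Choose the twist so that the two copies of $\gamma_1$ are about half a circumference apart and no top midpoint lies directly above a bottom midpoint.
Triangulate the cylinder by a triangle $L_i$ on each bottom copy of $\gamma_i$ and a triangle $T_i$ on each top copy, arranged in the cyclic order of the midpoints of their bases.
Call this triangulation $\tau$.

A trapezoid with horizontal bases is inscribed in a circle exactly when the midpoints of the bases are aligned.
Otherwise its Delaunay diagonal puts the base with the leftmost midpoint in the left triangle.
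So $\theta(e) < \pi$ for an edge between some $L_i$ and some $T_j$.
The same inequality holds between two triangles with bases on the same boundary circle, since their union has a straight angle.
It holds for the $\gamma_i$ once the cylinder is tall enough.
Hence $\Delta_{\mathcal D}(\tau)$ meets our component.

Suppose that $\tau$ has a triangle matching.
By \eqref{eq:matching}, it sends $L_1$ to $T_1$, and the right side of $L_1$ is homologous to the left side of $T_1$.
Moving to the right past $L_i$ changes the class of the upward cross edge by $-\gamma_i$, and moving past $T_i$ changes it by $+\gamma_i$.
So the triangles between $L_1$ and $T_1$ include $L_i$ exactly when they include $T_i$.
But the midpoints of $L_1, L_2, T_1, T_2$ lie near $0, 1, \frac32, \frac52$ on a circle of length about $3$, if we number the three saddle connections from left to right.
This is a contradiction.
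By Theorem~\ref{thm:convex}, the region $\Delta_{\mathcal D}(\tau)$ is not convex.
\end{proof}

\section{Future directions}\label{sec:future}
Theorem~\ref{thm:A} gives a model for the homotopy type of a stratum, and not a subdivision of the stratum itself.
We have not used it here to compute any new homology group.
Corollary~\ref{cor:B} reduces such computations to the equivariant spectral sequence of $|\cP|$, whose first page consists of the homology groups of finitely many virtually abelian groups.

It is natural to ask which arguments for the ribbon graph complex carry over to $\cP$.
For example, one could look for a combinatorial Morse function that locates the first nonvanishing higher homotopy group of a nonhyperelliptic component.
The same question makes sense for the subposets attached to orbit closures and isoperiodic leaves.

\begin{thebibliography}{CHQY26}

\bibitem[BS07]{BS}
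A.~I. Bobenko and B.~A. Springborn, \emph{A discrete Laplace--Beltrami operator for simplicial surfaces}, Discrete Comput. Geom. \textbf{38} (2007), 740--756.

\bibitem[Bow10]{Bowman}
J.~P. Bowman, \emph{Teichm\"uller geodesics, Delaunay triangulations, and Veech groups}, in: Teichm\"uller theory and moduli problem, Ramanujan Math. Soc. Lect. Notes Ser. \textbf{10}, 2010, 113--129.

\bibitem[BSST40]{BSST}
R.~L. Brooks, C.~A.~B. Smith, A.~H. Stone and W.~T. Tutte, \emph{The dissection of rectangles into squares}, Duke Math. J. \textbf{7} (1940), 312--340.

\bibitem[CS20]{CS}
A.~Calderon and N.~Salter, \emph{Framed mapping class groups and the monodromy of strata of Abelian differentials}, arXiv:2002.02472.

\bibitem[CHQY26]{CHQY}
D.~Chen, J.~Huang, Y.~Qiu and F.~Yu, \emph{Non-asphericity of strata of Abelian differentials: fundamental groups and Smith theory}, arXiv:2612.02401.

\bibitem[EMM15]{EMM}
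A.~Eskin, M.~Mirzakhani and A.~Mohammadi, \emph{Isolation, equidistribution, and orbit closures for the $\mathrm{SL}(2,\R)$ action on moduli space}, Ann. of Math. \textbf{182} (2015), 673--721.

\bibitem[FZ25]{FZ}
S.~Freedman and B.~Zykoski, \emph{Convex iso-Delaunay regions in strata of translation surfaces}, arXiv:2509.19550.

\bibitem[Har86]{Harer}
J.~L. Harer, \emph{The virtual cohomological dimension of the mapping class group of an orientable surface}, Invent. Math. \textbf{84} (1986), 157--176.

\bibitem[KZ03]{KZ}
M.~Kontsevich and A.~Zorich, \emph{Connected components of the moduli spaces of Abelian differentials with prescribed singularities}, Invent. Math. \textbf{153} (2003), 631--678.

\bibitem[MS91]{MS}
H.~Masur and J.~Smillie, \emph{Hausdorff dimension of sets of nonergodic measured foliations}, Ann. of Math. \textbf{134} (1991), 455--543.

\bibitem[McC66]{McCord}
M.~C. McCord, \emph{Singular homology groups and homotopy groups of finite topological spaces}, Duke Math. J. \textbf{33} (1966), 465--474.

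\bibitem[MW14]{MW}
Y.~Minsky and B.~Weiss, \emph{Cohomology classes represented by measured foliations, and Mahler's question for interval exchanges}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{47} (2014), 245--284.

\bibitem[Pen87]{Penner}
R.~C. Penner, \emph{The decorated Teichm\"uller space of punctured surfaces}, Comm. Math. Phys. \textbf{113} (1987), 299--339.

\bibitem[PH92]{PH}
R.~C. Penner and J.~L. Harer, \emph{Combinatorics of train tracks}, Ann. of Math. Studies \textbf{125}, Princeton University Press, 1992.

\bibitem[Riv94]{Rivin}
I.~Rivin, \emph{Euclidean structures on simplicial surfaces and hyperbolic volume}, Ann. of Math. \textbf{139} (1994), 553--580.

\bibitem[Tos26]{Tosteson}
P.~Tosteson, \emph{Stable homology of strata of abelian differentials}, arXiv:2603.24563.

\bibitem[Vee82]{VeechGauss}
W.~A. Veech, \emph{Gauss measures for transformations on the space of interval exchange maps}, Ann. of Math. \textbf{115} (1982), 201--242.

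\bibitem[Vee11]{VeechBicuspid}
W.~A. Veech, \emph{Bicuspid F-structures and Hecke groups}, Proc. Lond. Math. Soc. \textbf{103} (2011), 710--745.

\bibitem[Wei05]{Weiss}
M.~Weiss, \emph{What does the classifying space of a category classify?}, Homology Homotopy Appl. \textbf{7} (2005), 185--195.

\bibitem[Zyk22]{Zykoski}
B.~Zykoski, \emph{A polytopal decomposition of strata of translation surfaces}, preprint, 2022.

\end{thebibliography}
\end{document}
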